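\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcounter{prg}[section]
\renewcommand{\theprg}{\thesection.\arabic{prg}}
\newcommand{\prg}[1]{\par\bigskip\refstepcounter{prg}\noindent{\bf\theprg\ #1.}\ }
\newtheorem{lemma}{Lemma}[prg]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\Fb}{\overline{\mathcal F}}
\newcommand{\Lb}{\overline L}
\newcommand{\C}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathfrak a}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wh}{\widehat}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\par\smallskip\noindent{\it #1.}\ }

\title{\Large\bf The Molino sheaf of a singular riemannian foliation:\\ smoothness and approximation by compact leaves}
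\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tautness class of a riemannian foliation is read off from the monodromy of its Molino sheaf. For a singular riemannian foliation this sheaf lives on the regular stratum, and the strong Molino conjecture predicts that its sections extend smoothly across the singular strata. This has recently been proved for infinitesimally polar foliations.

We show that the conjecture holds at a point if and only if it holds for the infinitesimal foliation at that point. We deduce it for all locally closed foliations, for all foliations of codimension at most $3$, and in general outside the strata of codimension at least $8$. We then extend Ghys' approximation theorem: on a compact simply connected manifold, a singular riemannian foliation can be deformed into foliations with compact leaves, without changing its local models, if and only if it is locally closed.
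\end{abstract}

The leaf closures of a riemannian foliation on a compact manifold are the orbits of a locally constant sheaf $\C$ of transverse Killing fields, the Molino sheaf (cf.\ \cite{Mo}). This sheaf governs tautness: J.~A.~\'Alvarez L\'opez identified the tautness class with the logarithm of the determinant of its monodromy (cf.\ \cite{Al}, and also \cite{No}). On a simply connected manifold $\C$ is constant, and \'E.~Ghys \cite{Gh} drew two conclusions: the foliation is taut, and it is a limit of foliations with compact leaves. The second conclusion was developed by A.~Haefliger and \'E.~Salem \cite{HS}, and by F.~Caramello and D.~T\"oben \cite{CT}, into a way of reducing questions about such foliations to torus actions on orbifolds.

For a singular riemannian foliation, J.~I.~Royo Prieto, M.~Saralegi-Aranguren and R.~Wolak constructed the tautness class of the regular stratum by desingularisation (cf.\ \cite{RSW1}). They later extended it to the whole manifold and obtained the singular form of the first half of Ghys' theorem (cf.\ \cite{RSW2}).

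\medskip

The sheaf itself is harder to carry across the singular strata. P.~Molino showed that its sections extend continuously (cf.\ \cite[Lemma 6.5]{Mo}). The \emph{strong Molino conjecture} asserts that they are represented by smooth vector fields (cf.\ \cite{AC}). The weak form, that the leaf closures make up a singular riemannian foliation, is a theorem of M.~Alexandrino and M.~Radeschi \cite{AR}. The strong form was recently proved by F.~Caramello and L.~Ribeiro dos Santos for infinitesimally polar foliations, whose local leaf spaces are orbifolds (cf.\ \cite[Theorem 4.1]{CS}).

Write $\F_x$ for the infinitesimal foliation of $\F$ at $x$. We call $\F$ \emph{locally closed} when every $\F_x$ has compact leaves. This class contains the infinitesimally polar and the orbit-like foliations, and it places no other condition on the local models. We prove the following, the manifold being complete in the first two items.
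\begin{itemize}
\item[-] The sheaf $\C$ is smooth at $x$ if and only if the Molino sheaf of $\F_x$ is represented by linear vector fields. In all cases $\C$ is Lipschitz (Theorem \ref{red}).
\item[-] The strong Molino conjecture holds for every locally closed foliation. It also holds at every point where the closure of $\F_x$ is homogeneous or polar. In particular it holds if $\codim\F\le3$, if $\dim\F\le3$, and outside the strata of codimension $\ge8$ (Theorem \ref{cases}).
\item[-] On a compact simply connected manifold, a locally closed foliation $\F$ is a smooth limit of singular riemannian foliations with compact leaves, which have the same strata and local models as $\F$. A torus acts isometrically on their leaf spaces, with quotient the space of leaf closures of $\F$ (Theorem \ref{ghys}).
\end{itemize}
We do not settle the conjecture in full. What remains is a question about non-closed foliations of round spheres, stated in Remark \ref{open}.

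The linearization of leafwise vector fields, as used in \cite{Mo,MR,AR}, places the holonomy near $x$ in a compact finite-dimensional family of smooth maps, up to the holonomy of $\F_x$. We differentiate inside this family, as in the proof of Cartan's closed subgroup theorem. For the approximation we follow Ghys and perturb the periods of a closed $1$-form along the leaf closures. The new difficulty is that loops collapse at the singular leaves. The key point is
$$
\F_x\hbox{ has compact leaves}\ \Longrightarrow\ \hbox{the loops that collapse at $x$ have a discrete period group.}
$$
It allows the perturbation to be made with forms that are smooth on the whole manifold.

\bigskip

Throughout, $M$ is a connected manifold without boundary, $\F$ is a singular riemannian foliation on $M$, and $\mu$ is a complete adapted metric. A path or vector field is \emph{leafwise} if it is tangent to the leaves, and $\equiv$ denotes equality of vectors modulo the tangent space of the leaf. A local diffeomorphism is \emph{foliated} if it carries tangent spaces of leaves onto tangent spaces of leaves. A vector field is \emph{foliate} if its local flow is foliated.

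\section{Singular riemannian foliations\protect\footnote{Unless another source is given, the facts recalled here are in \cite[Chapter 6 and Appendix D]{Mo}; see also \cite{AC} and \cite[Section 2]{AR}.}}

This section fixes the local models and the properties of the Molino sheaf that we need.

\prg{Strata and tubes}\label{strata}
A \emph{singular riemannian foliation} (SRF) is a partition into connected immersed submanifolds with two properties. The smooth leafwise vector fields span the tangent spaces of the leaves. For some metric, called \emph{adapted}, a geodesic orthogonal to one leaf is orthogonal to all the leaves it meets.

The dimension of the leaves defines a stratification. The \emph{regular stratum} $R$ is open and the other strata have codimension at least $2$. So $R\cap U$ is connected and dense in every connected open set $U$. Each leaf closure is a submanifold contained in one stratum, and the leaf closures form an SRF $\Fb$ to which $\mu$ is adapted (cf.\ \cite{AR}).

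Let $P$ be a relatively compact open subset of a leaf or of a leaf closure. In a thin tube around $P$, the distance to $P$ is constant along the local leaves, the homotheties $h_t$ are foliated, and the projection $\tau$ maps leaves submersively to leaves.

\begin{lemma}\label{dense}
For any SRF, with no completeness assumption:

\noindent(a) a smooth vector field that is leafwise on a dense set is leafwise;

\noindent(b) a diffeomorphism that is foliated on a dense open set is foliated;

\noindent(c) a smooth vector field that is foliate on the regular stratum is foliate.
\end{lemma}

\begin{proof}
(a) The field annihilates the squared distance to a plaque on a dense set, hence everywhere. So its flow preserves the plaque. (b) By (a), the diffeomorphism and its inverse send leafwise fields to leafwise fields. (c) Since the singular strata have codimension at least $2$, the points whose trajectory stays regular up to a given time form a dense open set. Apply (b).
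\end{proof}

\prg{Slices}\label{slices}
Let $x$ be a point of a leaf $L$, and let $V=\nu_xL$ be the normal space. We identify a small ball $B_\epsilon\subset V$ with its image under $\exp_x$. The foliation induced on $B_\epsilon$ extends by homotheties to an SRF $\F_x$ of the euclidean space $V$, the \emph{infinitesimal foliation} at $x$. Its leaves lie in spheres centred at the origin. The leaves reduced to a point form a subspace $V_0$, and $V_0\cap B_\epsilon$ is the trace on $B_\epsilon$ of the stratum of $x$. Moreover $\F_x$ is the product of the pointwise foliation of $V_0$ with a foliation of $V_0^\perp$.

The point $x$ has a neighborhood $W\cong P\times B_\epsilon$, with $P$ a ball in $L$, on which $\F$ is $P\times\F_x$. We write $\pi\colon W\to B_\epsilon$ for the projection. A foliated diffeomorphism induces linear isomorphisms between the infinitesimal foliations (cf.\ \cite[Section 2.3]{AR}).

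\prg{The normal bundle of a leaf}\label{normal}
Pull $\F$ back by $\exp$ to a neighborhood of the zero section of $\nu L$, and extend it to $\nu L$ by homotheties. Linearizing leafwise vector fields gives a metric connection on $\nu L$ whose horizontal paths are leafwise (cf.\ \cite{MR}). Over a path in $L$ starting at $x$, parallel transport therefore identifies the foliation of $\nu L$ with $[0,1]\times\F_x$.

We use the equifocality theorem of M.~Alexandrino and D.~T\"oben \cite{AT}:
\begin{itemize}
\item[(E)] If $v$ is a basic normal field along a plaque of a regular leaf, then $y\mapsto\exp_yv(y)$ has constant rank and takes its values in a single leaf.
\end{itemize}
Here \emph{basic} means parallel for the Bott connection. Two consequences will be needed.

First, if $w(s)$ is a leafwise path of regular vectors in $\nu L$, then $\exp w(s)$ is leafwise. Indeed $s\mapsto\exp(tw(s))$ is leafwise for all small $t$. So the velocities of these geodesics at a small time $t>0$ form a basic field along it, and (E) applies.

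Second, let $v$ be a basic normal field for an SRF of a euclidean space, with shape operator $S_v$. The rank of $1-tS_v$ is constant along the plaque for every $t$. So the principal curvatures are constant in basic directions, and the mean curvature of the regular leaves is basic.

\prg{The Molino sheaf}\label{sheaf}
Let $\wh R\to R$ be the bundle of transverse orthonormal frames and $\wh\F$ the lifted foliation. A transverse Killing field $\xi$ lifts to a transverse field $\wh\xi$. On a connected open set, $\xi$ is determined by the value $\wh\xi(e)$ at a single frame $e$. The \emph{Molino sheaf} $\C$ has the following properties.
\begin{itemize}
\item[(M1)] It is a locally constant sheaf of transverse Killing fields on $R$, independent of the transverse metric.
\item[(M2)] The closure of a leaf of $\wh\F$ is a submanifold. The map $\xi\mapsto\wh\xi(e)$ identifies the stalk of $\C$ with the tangent space of this closure at $e$, modulo the leaf. On $R$, the sections of $\C$ span $T\Fb/T\F$.
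\item[(M3)] Its sections commute, modulo leafwise fields, with every foliate field defined on a saturated open subset of $R$.
\end{itemize}
A meridian of a singular stratum of codimension $2$ can be taken to be a circle leaf of a slice. This loop has trivial holonomy, so $\C$ has no monodromy along it. Hence $\C$ is constant on $R\cap U$ whenever $U$ is simply connected.

We say that $\C$ is \emph{smooth at $x$} if $x$ has a simply connected neighborhood $U$ such that every section over $R\cap U$ is represented by a smooth vector field on $U$. Such a field is foliate by Lemma \ref{dense}. The strong Molino conjecture states that $\C$ is smooth at every point.

The Molino sheaf of $\F_x$ is constant on the regular stratum of $V$. We write $\A(\F_x)$ for its space of sections. By (M1), these are the sections of the Molino sheaf of the unit sphere, extended invariantly under homotheties. The leaves of $\F_x$ lie in leaves of $\F$, so (M2) shows that $\A(\F_x)$ is a subspace of the sections of $\C$ over $R\cap W$.

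\prg{The canonical form}\label{form}
Suppose that $\C$ is constant, with space of sections $\A$, and that the leaf closures are compact. By (M3), $\A$ is abelian. Let $M_1$ be the set of points that are regular for both $\F$ and $\Fb$. Its complement is a union of submanifolds of codimension at least $2$.

\begin{lemma}\label{zero}
Let $\xi$ be a transverse Killing field defined near $v\in M_1$. If $\xi$ is tangent to $\Fb$ and vanishes along the leaf closure through $v$, then $\xi=0$ near $v$.
\end{lemma}

\begin{proof}
The linear part of $\xi$ at $v$ is a skew endomorphism of $T_vM/T_v\F$ that kills $T_v\Fb/T_v\F$. Since $\xi$ annihilates the local first integrals of $\Fb$, the image of this endomorphism lies in $T_v\Fb/T_v\F$. So it is zero.
\end{proof}

An element of $\A$ that vanishes at $v\in M_1$ vanishes along the leaf closure, because $\A$ is abelian. By the Lemma it is zero. So evaluation is an isomorphism $\A\to T_v\Fb/T_v\F$. Its inverse defines the \emph{canonical form}
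$$
\omega\colon T\Fb|_{M_1}\longrightarrow\A,\qquad \ker\omega=T\F .
$$
Extend $\omega$ by zero on the orthogonal complement of $T\Fb$. The extension is $\F$-basic, $\A$-invariant, and constant on each element of $\A$. By Cartan's formula,
\begin{equation}\label{closed}
i_v\,d\omega=0\qquad\hbox{for all }v\in T\Fb|_{M_1}.
\end{equation}
In particular $\omega$ is closed on each leaf closure $\Lb\subset M_1$. Its periods there span $\A$, since a nowhere vanishing $1$-form on a compact manifold is not exact.

\section{Smoothness of the Molino sheaf}

We first compare $\C$ with the Molino sheaf of the infinitesimal foliation, and then study the latter.

We fix $x\in M$ and keep the notation of \ref{slices}. The regular part of $B_\epsilon$ carries the transverse metric induced by $M$. Let $\wh B\subset\wh R$ be its frame bundle. For $e\in\wh B$, let $K(e)\subset\wh B$ be the closure of the leaf through $e$ of the lift of $\F_x$. The sets $K(e)$ are compact connected submanifolds, all of the same dimension. A foliated transverse isometry acts on frames, and we denote this action by the same letter.

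\prg{A compact family of holonomies}
Let $\PP$ be the manifold of pairs $p=(y,A)$, where $y\in V_0\cap B_\epsilon$ and $A\colon V\to\nu_yL_y$ is a linear isometry. The group $O(V)$ acts on $\PP$ on the right. Put
$$
k_p=\pi\circ\exp_y\circ A .
$$
This depends smoothly on $p$, and $k_p=A$ when $y=0$. So there are $r,\eta>0$ such that, for $|y|\le\eta$, the map $k_p$ embeds $B_r$ as an open subset of $B_\epsilon$ containing $B_{r/2}$.

We call $p$ \emph{admissible} if $|y|\le\eta$, $k_p$ is foliated on $B_r$, and $k_p$ preserves the transverse metric of the regular part. The admissible pairs form a compact set. Indeed, a limit $k_p$ of such maps is a foliated transverse isometry on the dense open set where $v$ and $k_p(v)$ are both regular, and Lemma \ref{dense} applies.

If $p$ is admissible and $e$ lies over $B_r$, then $k_p$ embeds $K(e)$ in $K(k_pe)$. Comparing dimensions gives
\begin{equation}\label{KK}
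k_pK(e)=K(k_pe).
\end{equation}

If $y\in L$, $|y|\le\eta$, and $A$ is parallel transport along a path in $L$, then $p$ is admissible. For, by \ref{normal}, the regular points of $B_r$ are joined to their images under $\exp_y\circ A$ by a smooth family of leafwise paths. So $k_p$ is a holonomy transformation at these points.

\begin{lemma}\label{family}
Let $e\in\wh B$ be a frame at a point $z$ close enough to the origin. Then every $e_1\in\wh B$ that is near $e$ and lies in the closure of the $\wh\F$-leaf of $e$ belongs to $k_pK(e)$ for some admissible $p$.
\end{lemma}

\begin{proof}
The submanifold $\wh B$ is transverse to $\wh\F$, and $K(e)$ and the set of admissible pairs are compact. So we may suppose that $e_1$ lies in the leaf of $e$ itself. Put $\rho=|z|$ and let $e_1$ lie over $z_1$, with $|z_1|<2\rho$. There is a smooth family of leafwise paths $c_{z'}(s)$, for $z'\in B_r$ near $z$, going from $z'$ to points of $B_\epsilon$, whose holonomy takes $e$ to $e_1$.

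\step{(i) Lifting the paths to $\nu L$}
At $z'$, take the initial velocity of the radial geodesic that reaches $x$ at time $1$. Transport it along $c_{z'}$ by the Bott connection. By (E), the resulting geodesics all meet the same leaf at each given time, and in particular they reach $L$ at time $1$. Reversing them, we get vectors $w(z',s)\in\nu L$ with
$$
w(z',0)=z',\qquad |w(z',s)|=|z'|,\qquad \exp w(z',s)=c_{z'}(s).
$$
The paths $s\mapsto w(z',s)$ are leafwise in $\nu L$, since $s\mapsto\exp(tw(z',s))$ is leafwise for every $t$.

\step{(ii) Returning to the slice}
The foot of $w(z,1)$ is at distance at most $3\rho$ from $x$. It therefore lies on a plaque $P\times\{y\}$ of $W$, where $y\in V_0$ and $|y|=O(\rho)$. The feet of the $w(z',1)$ lie on the same plaque. Prolong the paths $w(z',\cdot)$ by parallel transport along paths of length $O(\rho)$ in this plaque, so that they all end in $\nu_yL$. For small $\rho$ we have $|y|\le\eta$, and the exponentials of these prolongations are leafwise paths inside $W$.

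Let $A$ be parallel transport along the projection to $L$ of the whole path issuing from $z$. Then $p=(y,A)$ is admissible. By the product description in \ref{normal}, the holonomy of that path in $\nu L$ is $A\circ\sigma$, where $\sigma$ is a holonomy transformation of $\F_x$. Apply $\pi\circ\exp$. Since the prolongations stay in $W$, the frame $k_p(\sigma e)$ lies in the lifted $\F_x$-leaf of $e_1$. By \eqref{KK}, $e_1\in k_pK(e)$.
\end{proof}

\prg{Reduction to the infinitesimal foliation}
We now differentiate within the family $k_p$. Put $W'=P\times B_{r/2}$.

\begin{proposition}\label{sum}
Every section of $\C$ over $R\cap W'$ is the sum of an element of $\A(\F_x)$ and of a section represented by a smooth vector field on $W'$.
\end{proposition}

\begin{proof}
Let $\xi$ be such a section, viewed as a transverse field on the regular part of $B_{r/2}$. Fix $z\in B_{r/2}$ and $e$ as in Lemma \ref{family}. We proceed in three steps.

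\step{(i) Choosing the parameters}
By (M2) there is a curve $e(t)$ in $\wh B$, contained in the closure of the $\wh\F$-leaf of $e$, with $e(0)=e$ and $e'(0)\equiv\wh\xi(e)$. By Lemma \ref{family} and compactness, there are non-zero numbers $t_n\to0$, admissible pairs $p_n\to p$, and frames $e_n\to e_*$ in $K(e)$ such that
$$
e(t_n)=k_{p_n}(e_n).
$$
In the limit $k_p(e_*)=e$, so $k_pK(e)=K(e)$ by \eqref{KK}.

Let $\mathfrak k$ be the space of skew endomorphisms of $V$ that represent elements of $\A(\F_x)$. For $Z\in\mathfrak k$, the map $\exp Z$ is a foliated transverse isometry of $B_r$ preserving $K(e)$. Choose a submanifold $\PP'\subset\PP$ through $p$ with
$$
T_p\PP=T_p\PP'\oplus p\,\mathfrak k .
$$
For large $n$ we can write $p_n=p'_n\exp Z_n$, with $p'_n\in\PP'$, $Z_n\in\mathfrak k$ and $Z_n\to0$. Replace $(p_n,e_n)$ by $(p'_n,(\exp Z_n)e_n)$. We may thus suppose that $p_n\in\PP'$.

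\step{(ii) Differentiating}
In a chart of $\PP'$, put $s_n=|t_n|+|p_n-p|$. After passing to a subsequence, $(t_n,p_n-p)/s_n$ tends to some $(\dot t,\dot p)\neq(0,0)$. On $k_p(B_r)$ we then have
$$
f_n:=k_{p_n}\circ k_p^{-1}=\mathrm{id}+s_nX+o(s_n)
$$
locally in the $C^\infty$ topology. Here $X$ is the smooth vector field obtained by differentiating $q\mapsto k_q\circ k_p^{-1}$ in the direction $\dot p$. Each $f_n$ is a foliated transverse isometry, so $X$ represents a transverse Killing field on the regular part.

The frames $f_n^{-1}e(t_n)=k_p(e_n)$ lie in $K(e)$. In a local leaf space of the lifted foliation they are equal to
$$
e+s_n\bigl(\dot t\,\wh\xi-\wh X\bigr)(e)+o(s_n).
$$
Hence $(\dot t\,\wh\xi-\wh X)(e)$ is tangent to $K(e)$. By (M2) for $\F_x$, it equals $\wh\zeta(e)$ for some $\zeta\in\A(\F_x)$. A transverse Killing field is determined by this value, so
\begin{equation}\label{dec}
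\dot t\,\xi\equiv X+\zeta
\end{equation}
on the regular part of $B_{r/2}$.

\step{(iii) The number $\dot t$ is not zero}
Suppose that $\dot t=0$. Then $X$ represents $-\zeta$ on the regular part of $k_p(B_r)$. For $v_0\in V_0$, the function $|v-v_0|^2$ is constant on the leaves of $\F_x$, hence on their closures. So $X$ annihilates it.

Write $p=(y,A)$. Since $k_q(0)$ is the first component of $q$, the vector $X(y)$ is the first component $\dot y\in V_0$ of $\dot p$. We obtain $\langle\dot y,y-v_0\rangle=0$ for all $v_0\in V_0$, that is, $\dot y=0$. Thus $\dot p=pZ$ for a skew endomorphism $Z$, and $X=(k_p)_*Z$.

Since $k_p$ preserves $K(e)$, the lift $\wh Z$ is tangent to $K(e)$ at $e_*$. By (M2), $Z\in\mathfrak k$. Then $\dot p\in T_p\PP'\cap p\,\mathfrak k=0$, which contradicts $(\dot t,\dot p)\ne(0,0)$.

\smallskip
It remains to divide \eqref{dec} by $\dot t$ and to lift $X/\dot t$ to the product $W'$.
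\end{proof}

\begin{theorem}\label{red}
Let $\F$ be an SRF on a complete manifold $M$ and let $x\in M$. The following statements are equivalent:

\smallskip
(a) The Molino sheaf of $\F$ is smooth at $x$.

\smallskip
(b) Every element of $\A(\F_x)$ is represented by a skew endomorphism of $\nu_xL$.

\smallskip
\noindent In any case, the sections of $\C$ near $x$ are represented by Lipschitz vector fields that are smooth on the regular stratum.
\end{theorem}

\begin{proof}
$(b)\Rightarrow(a)$. This follows from Proposition \ref{sum}.

$(a)\Rightarrow(b)$. An element $\zeta\in\A(\F_x)$ is a section of $\C$ near $x$. Restricting a smooth representative to the slice and projecting by $\pi$, we represent $\zeta$ by a smooth field $X$ near $0\in V$. This field annihilates $|v|^2$, so $X(0)=0$ and its linear part is skew. Since $\zeta$ is invariant under homotheties, it is represented by $t^{-1}X(tv)$ for every $t>0$. Letting $t\to0$, it is represented by the linear part of $X$.

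The last assertion is proved by induction on $\dim M$. Apply it to the unit sphere of $V$. With a partition of unity we get, for each element of $\A(\F_x)$, a Lipschitz representative on the sphere that is smooth on the regular stratum. Its extension to $V$, homogeneous of degree $1$, is Lipschitz. Proposition \ref{sum} completes the induction.
\end{proof}

\prg{The euclidean case}
Let $\mathcal G$ be an SRF of $V$ with compact leaves, one of which is the origin. Let $G$ be the compact group of orthogonal maps that preserve each leaf of $\mathcal G$. We consider the condition:
\begin{itemize}
\item[(L)] For a dense set of leaves $Q$ of $\mathcal G$, the orbits in $Q$ of the circle subgroups of $G$ span $H_1(Q;\R)$.
\end{itemize}

\begin{proposition}\label{lin}
If the closure of $\F_x$ satisfies {\rm(L)}, then the Molino sheaf of $\F$ is smooth at $x$.
\end{proposition}

\begin{proof}
We apply \ref{form} to the foliation $\F_x$ of $V$, with $\A=\A(\F_x)$. Let $V_1$ be the set called $M_1$ there, and let $Q\subset V_1$ be a leaf closure.

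\step{(i) The form $\omega$ is harmonic on $Q$}
Let $X_a$ be the representative of $a\in\A$ that is orthogonal to the leaves. The functions $\langle X_a,X_b\rangle$ are basic, hence constant on $Q$. So each component of $\omega|_Q$ is dual to some $X_a$.

Since $X_a$ is transversally Killing, its divergence on $Q$ is $-\langle H,X_a\rangle$, where $H$ is the mean curvature vector of the leaves of $\F_x$. By \ref{normal} this function is basic, hence constant on $Q$. Its integral over $Q$ vanishes, so it is zero. Thus $\omega|_Q$ is closed and coclosed.

\step{(ii) The Lie algebra of $G$ represents elements of $\A$}
Let $Z$ be in this Lie algebra. Its flow acts on $Q$ by isometries isotopic to the identity, so it preserves the harmonic form $\omega|_Q$. Hence $\omega(Z)$ is constant on $Q$, and this is true for every leaf closure in $V_1$.

So $Z\equiv X_{\omega(Z)}$ has basic coefficients and is foliate. Being Killing, it is transversally Killing. If $a$ is the value of $\omega(Z)$ on $Q$, Lemma \ref{zero} applied to $Z-X_a$ shows that $Z$ represents $a$.

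\step{(iii) Conclusion}
Choose $Q\subset V_1$ as in (L). The periods of $\omega$ on $Q$ span $\A$. By (L) they are linear combinations of the values $\omega(Z)$, with $Z$ generating a circle subgroup of $G$. So condition (b) of Theorem \ref{red} holds.
\end{proof}

\begin{theorem}\label{cases}
Let $\F$ be an SRF on a complete manifold $M$. Its Molino sheaf is smooth at $x$ in each of the following cases:

\smallskip
(a) The leaves of $\F_x$ are compact.

\smallskip
(b) The closure of $\F_x$ is homogeneous or polar.

\smallskip
(c) $\codim\F\le3$, or $\dim\F\le3$, or the stratum of $x$ has codimension at most $7$.

\smallskip
\noindent In particular, the strong Molino conjecture holds for all locally closed foliations, and for all foliations on manifolds of dimension at most $7$.
\end{theorem}

\begin{proof}
(a) Here $\A(\F_x)=0$, and Theorem \ref{red} applies.

(b) We check (L). If $G$ is transitive on $Q$, the image of $\pi_1G$ has finite index in $\pi_1Q$, and $\pi_1G$ is generated by circle subgroups. So homogeneous foliations satisfy (L). The condition also holds when the generic leaves have $b_1=0$, and it is stable under products.

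A polar foliation of $V$ is isoparametric, and is a product of irreducible ones. By results of Cartan, M\"unzner, Takagi, Dorfmeister--Neher and Thorbergsson (cf.\ \cite{Th}), each factor is either homogeneous or the cone over a family of isoparametric hypersurfaces of a sphere with both multiplicities at least $2$. These hypersurfaces have $b_1=0$.

(c) By (a) we may suppose that $\F_x$ has non-compact leaves. Let $\mathcal E$ be its factor on $V_0^\perp$.

If $\codim\mathcal E\le3$, the closure of $\mathcal E$ has codimension at most $2$. On the unit sphere it is then a single leaf or, by \ref{normal}, a family of isoparametric hypersurfaces. So it is polar.

If $\dim\mathcal E\le3$, then $\mathcal E$ is homogeneous, by Radeschi's theorem that SRFs of dimension at most $3$ on round spheres are homogeneous (cf.\ \cite{Ra1}). Its closure is then homogeneous too.

In both cases (b) applies. If neither occurs, then $\codim\F\ge4$, $\dim\F\ge4$ and $\dim V_0^\perp\ge8$.
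\end{proof}

\begin{remark}\label{open}
(a) Condition (L) also covers foliations that are neither homogeneous nor polar. Take a Clifford system $P_0,\dots,P_m$ on $\R^{2l}$ with $l\ge m+3$. Consider the composed foliation of \cite{Ra2}, obtained by pulling back to each sphere the orbits of a compact connected group $G_1\subset SO(m+1)$ under $v\mapsto(\langle P_iv,v\rangle)_i$. A generic leaf fibres over a $G_1$-orbit with simply connected fibre, and circles in $G_1$ lift, up to a double cover, through the action of $Spin(m+1)$. So (L) holds.

(b) By Theorem \ref{red}, the full conjecture is equivalent to this statement: \emph{the Molino sheaf of an SRF on a round sphere of dimension at least $2$ is represented by Killing fields of the sphere.} It would follow if (L) always held. We have neither a proof of this nor a counterexample. For orbit spaces of representations, a related lifting theorem for isometries is due to R.~Mendes \cite{Me}.
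\end{remark}

\section{Approximation by compact leaves}

In this section $M$ is compact, $\C$ is constant, and $\F$ is locally closed except in the statement of Theorem \ref{ghys}. We use $\A$, $M_1$ and $\omega$ from \ref{form}.

By Theorem \ref{cases} and a partition of unity, each $a\in\A$ is represented by a smooth field $X_a$ on $M$, which we take linear in $a$. By Lemma \ref{dense}, these fields are foliate and tangent to $\Fb$. Functions of the distance to leaf closures give $\Fb$-basic partitions of unity subordinate to any cover by saturated open sets (cf.\ \cite{RSW1}).

\prg{Periods}\label{periods}
Let $\Lb\subset M_1$ be a leaf closure. A nearby leaf closure is a finite covering of $\Lb$. The homotheties deform each of its loops to the projected loop, through loops tangent to $\Fb$. By \eqref{closed} and Stokes' theorem, the two loops have the same $\omega$-period.

Since $M_1$ is connected, the $\Q$-span of the periods of $\omega$ on $\Lb$ does not depend on $\Lb$. We denote it by $\Gamma\subset\A$. It has finite dimension over $\Q$. Our parameter space is the real vector space
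$$
\Delta=\operatorname{Hom}_\Q(\Gamma,\A).
$$
The next Lemma is where local closedness enters the construction.

\begin{lemma}\label{lattice}
Let $N$ be any leaf closure, $\tau\colon U\to N$ a thin tube around it, and $\Lb\subset U\cap M_1$ a leaf closure. For $y\in N$ put $\A_y=\{a\in\A\mid X_a(y)\equiv0\}$. Then:

\smallskip
(a) $d\tau(X_a)\equiv X_a\circ\tau$ on $\Lb$, and $TN$ is spanned by $T\F$ and the $X_a$.

\smallskip
(b) The map $\tau\colon\Lb\to N$ is a fibre bundle. The periods of $\omega$ on a connected component $Q$ of its fibre over $y$ form a lattice in $\A_y$.
\end{lemma}

\begin{proof}
By \ref{strata} applied to $\Fb$, the map $\tau\colon\Lb\to N$ is a proper submersion, hence a bundle.

(a) The radial field of the tube is foliate. By (M3), $dh_t(X_a(v))\equiv X_a(h_tv)$ for $v\in\Lb$. Apply $d\tau$, which sends leafwise vectors to leafwise vectors, and let $t\to0$. This gives the first assertion. The second follows, since $T\Lb$ is spanned by $T\F$ and the $X_a$.

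(b) Write a vector of $T\Lb$ as $Y+X_a$, with $Y$ leafwise. If it is tangent to $Q$, then $a\in\A_y$ by (a). Conversely, let $a\in\A_y$. Since $\tau$ is a submersion from leaves to leaves, we can choose $Y$ so that $d\tau(Y+X_a)=0$. Thus $\omega|_Q$ is a closed $\A_y$-valued form, surjective at each point. As $Q$ is compact, its periods span $\A_y$.

The kernel of $\omega|_Q$ is $T\F\cap\ker d\tau$. The fibre $\tau^{-1}(y)$ lies in the slice at $y$, and this kernel has dimension $\dim\F-\dim L_y=\dim\F_y$. So the foliation of $Q$ defined by $\omega$ consists of leaves of $\F_y$, which are compact. The period group is therefore discrete, for otherwise a leaf would meet a small transversal in a non-discrete set.
\end{proof}

\prg{Forms with prescribed periods}
Let $\theta$ be an $\A$-valued $1$-form along $\Fb$, defined on $U\cap M_1$ for a saturated open set $U$. We say that $\theta$ is \emph{standard on $U$} if
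$$
\theta=\alpha+\lambda\circ\omega\quad\hbox{along }\Fb,
$$
where $\alpha$ is a smooth closed $\A$-valued $1$-form on all of $U$ and $\lambda\in\operatorname{End}(\A)$ is constant. We say that $\theta$ \emph{realizes} $\delta\in\Delta$ if
\begin{equation}\label{real}
\int_\gamma\theta=\delta\Bigl(\int_\gamma\omega\Bigr)
\end{equation}
for every loop $\gamma$ in a leaf closure contained in $U\cap M_1$.

Suppose that $\theta$ is standard and $U$ is connected. Then $U\cap M_1$ is connected, and the argument of \ref{periods} shows that \eqref{real} holds on all leaf closures as soon as it holds on one.

\begin{proposition}\label{theta}
There is a finite cover of $M$ by saturated open sets $U_k$ with the following property. Each $\delta\in\Delta$ is realized by a form $\theta$ along $\Fb|_{M_1}$ that is standard on every $U_k$:
$$
\theta=\alpha_k+\lambda_k\circ\omega\quad\hbox{on }U_k\cap M_1 .
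$$
The forms $\theta$, $\alpha_k$ and the maps $\lambda_k$ can be chosen linear in $\delta$.
\end{proposition}

\begin{proof}
All the conditions are linear, and the open sets below do not depend on $\delta$. So it suffices to treat each element of a basis of $\Delta$. We proceed in two steps.

\step{(i) Near one leaf closure}
Take $N$, $U$, $\Lb$ and $Q$ as in Lemma \ref{lattice}. A basis of the period lattice of $Q$ is linearly independent over $\R$. So there is $\lambda\in\operatorname{End}(\A)$ that agrees with $\delta$ on this lattice. The homomorphism
$$
\pi_1\Lb\longrightarrow\A,\qquad\gamma\longmapsto(\delta-\lambda)\Bigl(\int_\gamma\omega\Bigr)
$$
vanishes on $\pi_1Q$. By the homotopy sequence of the bundle, it factors through the image of $\pi_1\Lb$ in $\pi_1N=\pi_1U$, a subgroup of finite index.

Let $U'\to U$ be the corresponding finite covering. The homomorphism is the period map of a closed form $\alpha'$ on $U'$. Then $\alpha'+\lambda\circ\omega$ satisfies \eqref{real} on a lift of $\Lb$, hence on all the leaf closures of $U'$ lying over $M_1$. Averaging $\alpha'$ over the sheets gives a closed form $\alpha$ on $U$. The standard form $\alpha+\lambda\circ\omega$ realizes $\delta$ on $U$, because every loop has a power all of whose lifts are closed.

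\step{(ii) Gluing}
Cover $M$ by finitely many such tubes $O_i$, with forms $\theta_i=\alpha_i+\lambda_i\circ\omega$. Let $\{\rho_i\}$ be a subordinate $\Fb$-basic partition of unity. The form $\theta=\sum\rho_i\theta_i$ is closed along $\Fb$ and realizes $\delta$, since each $\rho_i$ is constant on leaf closures. We show that $\theta$ is standard near any leaf closure $N$.

Let $I$ be the set of indices $i$ with $N\subset\supp\rho_i$. Take a thin tube $\tau\colon U\to N$ that lies in $O_i$ for $i\in I$ and is disjoint from $\supp\rho_i$ for $i\notin I$. Fix a leaf closure $\Lb\subset U\cap M_1$ and an index $j\in I$. For $i\in I$, the form $\theta_i-\theta_j$ has zero periods on $\Lb$.

The closed form $\alpha_i-\alpha_j$ has zero periods on the loops in a fibre of $\tau$, which is a ball. By Lemma \ref{lattice} (b), $\lambda_i-\lambda_j$ therefore vanishes on $\A_y$ for all $y\in N$. By Lemma \ref{lattice} (a), the rule
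$$
\nu|_{T\F}=0,\qquad\nu(X_a)=(\lambda_i-\lambda_j)a
$$
defines a $1$-form $\nu$ on $N$, and $\tau^*\nu=(\lambda_i-\lambda_j)\circ\omega$ along $\Fb$ on $U\cap M_1$. The form $\nu$ is smooth and closed, since its pull-back by the submersion $\Lb\to N$ is.

So $\alpha_i-\alpha_j+\tau^*\nu$ is a smooth closed form on $U$ that restricts to $\theta_i-\theta_j$ along $\Fb$. Its periods vanish on the image of $\pi_1\Lb$, which has finite index in $\pi_1U$. It is thus equal to $dw_i$ for a smooth function $w_i\colon U\to\A$. Along $\Fb$ we obtain
$$
\theta=\theta_j+\sum_{i\in I}\rho_i\,dw_i=\alpha_j+d\Bigl(\sum_{i\in I}\rho_iw_i\Bigr)+\lambda_j\circ\omega .
$$
This is standard on $U$. Finitely many of these tubes cover $M$.
\end{proof}

\prg{The deformation}
A \emph{locally trivial deformation} of $(\F,\mu)$ is a family of SRFs $\F_\delta$ with adapted metrics $\mu_\delta$, for $\delta$ near $0$ in a finite-dimensional vector space, satisfying two conditions. The metric $\mu_\delta$ is smooth in $\delta$, with $\mu_0=\mu$. The manifold is covered by finitely many open sets on each of which $\F_\delta=\psi_\delta^*\F$, for open embeddings $\psi_\delta$ that are smooth in $\delta$ and reduce to the inclusion at $\delta=0$.

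\begin{theorem}\label{ghys}
Let $\F$ be an SRF on a compact manifold $M$. Suppose that its Molino sheaf is constant, as it is when $M$ is simply connected. The following statements are equivalent:

\smallskip
(a) The foliation $\F$ is locally closed.

\smallskip
(b) There is a locally trivial deformation $(\F_\delta,\mu_\delta)$ such that, for a dense set of parameters $\delta$, all the leaves of $\F_\delta$ are compact.

\smallskip
\noindent The deformation can be chosen so that $\F_\delta$ has the same strata as $\F$ and is tangent to $\Fb$. For $\delta$ in the dense set, a torus of dimension $\dim\A$ then acts isometrically on the leaf space $M/\F_\delta$, with orbit space $M/\Fb$.
\end{theorem}

\begin{proof}
$(b)\Rightarrow(a)$. A foliation with compact leaves is locally closed. Foliated diffeomorphisms preserve the infinitesimal foliations, and for small $\delta$ the images of the $\psi_\delta$ still cover $M$.

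\smallskip
$(a)\Rightarrow(b)$. We take $\delta\in\Delta$ small and use Proposition \ref{theta}.

\step{(i) The foliation}
Put $\beta_k=(1+\lambda_k)^{-1}\circ\alpha_k$. This is a smooth closed form on $U_k$. It depends smoothly on $\delta$ and vanishes for $\delta=0$. Along $\Fb$ we have
\begin{equation}\label{sumform}
\omega+\theta=(1+\lambda_k)\circ(\omega+\beta_k).
\end{equation}
Let $\{\rho_k\}$ be an $\Fb$-basic partition of unity subordinate to $\{U_k\}$. Cover $\supp\rho_k$ by finitely many balls $W_{km}$, each contained with its closure in a larger ball of $U_k$. On the larger ball, let $u$ be the primitive of $\beta_k$ that vanishes at the centre. Let $\Phi_a$ be the time-one map of $X_a$, and define
$$
\psi=\psi_{km}\colon W_{km}\longrightarrow M,\qquad\psi(y)=\Phi_{u(y)}(y).
$$
For small $\delta$ this is an open embedding. It keeps every point in its leaf closure, and so in its stratum.

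The derivative of $a\mapsto\Phi_a(y)$ in the direction $b$ is $\int_0^1(\Phi_{sa})_*X_b\,ds$, evaluated at $\Phi_a(y)$. Since $\A$ is abelian, each $(\Phi_{sa})_*X_b$ is $\equiv X_b$ on $R$. Therefore, at a point $y\in M_1$,
\begin{equation}\label{dpsi}
d\psi(v)\equiv d\Phi_{u(y)}\bigl(v+X_{\beta_k(v)}\bigr).
\end{equation}
So $v$ is tangent to $\psi^*\F$ if and only if $v+X_{\beta_k(v)}$ is leafwise. This means that $v\in T\Fb$ and $\omega(v)+\beta_k(v)=0$. By \eqref{sumform},
$$
T(\psi^*\F)=\ker(\omega+\theta)\subset T\Fb\qquad\hbox{on }W_{km}\cap M_1 .
$$
The right-hand side does not depend on $k$ or $m$. By Lemma \ref{dense}, the SRFs $\psi_{km}^*\F$ agree on overlaps. They define a singular foliation $\F_\delta$, tangent to $\Fb$ and with the same strata as $\F$.

\step{(ii) The metric}
The metric $\psi_{km}^*\mu$ is adapted to $\F_\delta$ on $W_{km}$. Let $H_{km}(\xi)=\frac12|\xi|^2$ be its hamiltonian on the cotangent bundle. Let $\N\subset T^*M$ be the set of covectors that annihilate the leaves of $\F_\delta$.

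The maps $\Phi_a$ are transverse isometries. So by \eqref{dpsi}, over $M_1$, the transverse norm of $v$ for $\psi_{km}^*\mu$ is the transverse norm of $v+X_{\beta_k(v)}$ for $\mu$. It does not depend on $m$. The covectors over $M_1$ are dense in $\N$, because the normal vectors at a singular point are limits of velocities of radial geodesics at regular points. Hence, for fixed $k$, the functions $H_{km}$ agree on $\N$. We call their common value $H_k$.

Choose non-negative functions $\sigma_{km}$ supported in $W_{km}$, with $\sum_m\sigma_{km}=1$ near $\supp\rho_k$. Let $\mu_\delta$ be the metric with hamiltonian $\sum\rho_k\sigma_{km}H_{km}$. For $\xi\in\N$,
$$
\sum_{k,m}H_{km}(\xi)\,d(\rho_k\sigma_{km})=\sum_kH_k(\xi)\,d\rho_k .
$$
This covector lies in $\N$, since the $\rho_k$ are $\Fb$-basic. By Lemma \ref{glue} of the Appendix, $\mu_\delta$ is adapted to $\F_\delta$. It is smooth in $\delta$, and $\mu_0=\mu$.

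\step{(iii) Compact leaves}
Choose an identification $\A=\R^d$. The parameters $\delta$ with $(1+\delta)(\Gamma)\subset\Q^d$ are dense in $\Delta$. Take a small one.

On a leaf closure $\Lb\subset M_1$ of $\F$, the closed form $\omega+\theta$ is surjective at each point, because $v\mapsto v+X_{\beta_k(v)}$ is an automorphism of $T\Lb$. Its periods form a finitely generated subgroup of $\Q^d$ spanning $\R^d$, hence a lattice $\Lambda$. The leaves of $\F_\delta$ in $\Lb$ are the fibres of the resulting submersion $\Lb\to\A/\Lambda$. So they are compact.

Now let $N'$ be the closure of any leaf of $\F_\delta$. A thin tube around $N'$ meets $M_1$, so it contains a compact leaf. The projection of the tube maps this leaf onto a compact leaf in $N'$. Since the leaf closures form a partition, $N'$ is this compact leaf.

\step{(iv) The torus action}
For $a\in\A$, consider on $W_{km}$ the field $\psi_{km}^*X_b$, where $b=(1+\lambda_k)^{-1}a$. It is tangent to $\Fb$. By \eqref{sumform} and \eqref{dpsi}, the form $\omega+\theta$ takes the value $a$ on it. So these local fields agree modulo $\F_\delta$ on overlaps, first on $M_1$ and then everywhere. They patch to smooth foliate fields $X'_a$, which commute modulo $\F_\delta$.

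The flows of the $X'_a$ preserve the functions $\rho_k$ and $H_k$, hence the transverse metric of $\mu_\delta$. So $\A$ acts isometrically on $M/\F_\delta$. By Lemma \ref{lattice} (a), its orbits are the images of the leaves of $\Fb$.

By \ref{periods}, the lattice $\Lambda$ is locally constant on the leaves of $\Fb|_{M_1}$ without holonomy. These leaves form a dense open set with connected leaf space, so they all have the same $\Lambda$. Then $\Lambda$ acts trivially on a dense subset of $M/\F_\delta$, hence trivially. The torus is $\A/\Lambda$.
\end{proof}

\section{Appendix}

We prove the gluing property of adapted metrics used in Theorem \ref{ghys}.

\prg{Convex combinations of adapted metrics}
Let $\F$ be a singular foliation of $M$ and let $\N\subset T^*M$ be the set of covectors that annihilate its leaves. This set is closed, being the common zero set of the leafwise vector fields. A metric is adapted exactly when its geodesic flow, viewed on $T^*M$, preserves $\N$.

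\begin{lemma}\label{glue}
Let $\{f_i\}$ be a finite partition of unity on $M$. For each $i$, let $H_i$ be the hamiltonian of an adapted metric defined near $\supp f_i$. Suppose that
$$
\sum_iH_i(\xi)\,df_i\in\N\qquad\hbox{for all }\xi\in\N .
$$
Then the metric with hamiltonian $H=\sum f_iH_i$ is adapted.
\end{lemma}

\begin{proof}
We use Bony's invariance theorem \cite{Bo}: the flow of a smooth vector field preserves a closed set if the field is orthogonal to every exterior normal of the set. An exterior normal at a point is the radial direction of a ball that touches the set at that point and whose interior is disjoint from it.

The velocity of a smooth curve in the set, at an interior time, is orthogonal to every exterior normal. So is any linear combination of such velocities at the same point.

Write $Z_H$ for the hamiltonian vector field of $H$. At $\xi\in\N$,
$$
Z_H=\sum_if_i\,Z_{H_i}+\sum_iH_i(\xi)\,Z_{f_i}.
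$$
Each $Z_{H_i}(\xi)$ is the velocity of a curve in $\N$, since the $i$-th metric is adapted. The second sum is the velocity of the line $t\mapsto\xi-t\sum_iH_i(\xi)\,df_i$, which lies in $\N$ by hypothesis. So the flow of $Z_H$ preserves $\N$.
\end{proof}

\end{document}
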